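\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.1cm,right=2.1cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\numberwithin{equation}{section}

\title[Spinning solitary waves of nonlinear Dirac equations]{Spinning solitary waves of nonlinear Dirac equations with supercritical Soler-type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper is concerned with the stationary Soler equation
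\[
\D\psi-\omega\psi=g(\bar\psi\psi)\beta\psi\quad\text{in }\R^3,
\]
where $\D$ is the Dirac operator with mass $m>0$. Our assumptions allow $g(s)=\abs{s}^{k-1}s$ for every $k>0$. For supercritical powers, including Soler's cubic model, the localized solutions known so far come from a radial ansatz and have angular momentum $\pm\frac12$. First, we construct a solution with any prescribed half-integer angular momentum $j$, $\abs{j}\geq\frac32$, at every frequency $\omega\in(0,m)$. Then, we obtain such solutions with any prescribed charge above a constant multiple of $\abs{j}$. The main step is an a priori bound for a planar Dirac system that holds for arbitrarily large powers.
\end{abstract}
\maketitle

\section{Introduction}

Let $m>0$ and let $\D=-i\alpha\cdot\nabla+m\beta$ be the Dirac operator on $\R^3$. Here
\[
\alpha_l=\begin{pmatrix}0&\sigma_l\\ \sigma_l&0\end{pmatrix}\quad(l=1,2,3),\qquad
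\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},
\]
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. For $\psi\in\CC^4$ we write $\bar\psi\psi=\langle\psi,\beta\psi\rangle$. The equation
\[
i\partial_t\Psi=\D\Psi-g(\bar\Psi\Psi)\beta\Psi
\]
is a Lorentz invariant model of a self-interacting fermion. The choice $g(s)=s$ is the Soler model \cite{So}; see \cite{ELS,CB} for its history. A solitary wave $\Psi(t,x)=e^{-i\omega t}\psi(x)$ solves
\begin{equation}\label{eq1}
\D\psi-\omega\psi=g(\bar\psi\psi)\beta\psi\quad\text{in }\R^3.
\end{equation}
With $G(s)=\int_0^sg$, its charge and energy are
\[
Q(\psi)=\int_{\R^3}\abs{\psi}^2\,dx,\qquad E(\psi)=\int_{\R^3}\big(\langle\psi,\D\psi\rangle-G(\bar\psi\psi)\big)\,dx.
\]
In cylindrical coordinates $(r,\varphi,z)$, let $J_3=-i\partial_\varphi+\frac12\operatorname{diag}(1,-1,1,-1)$. We say that $\psi$ has angular momentum $j\in\mathbb{Z}+\frac12$ if $J_3\psi=j\psi$.

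The existence theory for \eqref{eq1} rests largely on the ansatz
\begin{equation}\label{eqansatz}
\psi(x)=\binom{f_1(\abs{x})\,e}{if_2(\abs{x})\,\frac{\sigma\cdot x}{\abs{x}}\,e},\qquad e=\binom10\ \text{or}\ \binom01,
\end{equation}
which has $j=\pm\frac12$ and reduces \eqref{eq1} to two ordinary differential equations. In \cite{CV}, Cazenave and V\'azquez solved these equations for every $\omega\in(0,m)$. Merle \cite{Me} enlarged the class of nonlinearities, and Balabane, Cazenave, Douady and Merle \cite{BCDM} found excited states. In \cite{ES}, Esteban and S\'er\'e obtained infinitely many solutions of the form \eqref{eqansatz} by variational methods. The nonrelativistic limit is studied in \cite{Ou,BC}.

Outside this ansatz, the known results need subcritical growth. The form domain $H^{1/2}(\R^3)$ embeds into $L^p$ only for $2\leq p\leq3$, which for $g(s)=\abs{s}^{k-1}s$ leads to the restriction $k<\frac12$. Such a restriction appears in the non-symmetric results of \cite{ES}. It also appears in the recent work of Jiang, Wu and Zhang on tori \cite{ZW,JWZ}, where a reduction to two variables raises the bound to $k<1$. Solutions with prescribed charge were obtained by Ding, Yu and Zhao \cite{DYZ} and by Coti Zelati and Nolasco \cite{CN} for nonlinear energies growing at most like $\abs{\psi}^{8/3}$, which corresponds to $k\leq\frac13$. None of these ranges contains the Soler model.

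Solutions with higher angular momentum lie outside \eqref{eqansatz}. In two dimensions they still satisfy ordinary differential equations, and they were computed in \cite{CK}. In three dimensions the variables no longer separate, and for this reason they are left out of the survey \cite[Section 3.2.3]{CB}. Herdeiro, Perapechka, Radu and Shnir \cite[Section 6]{He} predict spinning Dirac solitons in flat space on the basis of preliminary numerics. Self-gravitating analogues with $j=\frac32,\frac52,\frac72$ were computed in \cite{Hu}. We know of no existence proof for \eqref{eq1} with $\abs{j}\geq\frac32$ and a critical or supercritical nonlinearity. In this paper we give one, for every such $j$, every $\omega\in(0,m)$ and every power.

We treat $S=g(\bar\psi\psi)$ as an unknown scalar potential and minimize a convex cost of $S$ plus a penalty on the lowest positive eigenvalue of $\D-S\beta$. This eigenvalue is itself a minimum, by supersymmetry \cite[Chapter 5]{Th}. Le Treust \cite{LT} used that fact for bag models, where the cost controls $\nabla S$. The penalty leads to an alternative, and we exclude one of its two cases. This scheme is due to Buffoni, Esteban and S\'er\'e \cite{BES}, and was applied to nonlinear Dirac equations in \cite{DYZ,HJ}. Those papers penalize the charge, whereas we penalize the frequency.

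The main difficulty is that our cost only controls $S$ in $L^{1+1/k}$. For $k>1$ this is supercritical even after the reduction to the variables $(r,z)$. We therefore truncate $g$ and prove an $L^\infty$ bound independent of the truncation. The bound comes from computing the $L^2$ norm of one component of the stress tensor in two ways. The two formulas are versions of the Gauss and Codazzi equations in the spinor representation of surfaces \cite{Fr,Ba}. Their leading terms differ by a factor $\abs{k-1}/(k+1)<1$, and this doubles the integrability of $S$. The error terms are controlled by a linear estimate that depends only polynomially on the potential. Near the axis we use a Hardy inequality that does not depend on the potential at all.

We make the following assumptions.
\begin{enumerate}[label=\rm(g\arabic*)]
\item $g\in C(\R,\R)$ is nondecreasing.
\item There are $1<\theta_1\leq\theta_2<\infty$ such that $0<\theta_1G(s)\leq sg(s)\leq\theta_2G(s)$ for all $s\neq0$.
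\end{enumerate}
They hold for $g(s)=\abs{s}^{k-1}s$ with any $k>0$, and for finite sums of such terms.

\begin{theorem}\label{th1}
Assume {\rm(g1)} and {\rm(g2)}. Let $j\in\mathbb{Z}+\frac12$ with $\abs{j}\geq\frac32$, and let $\omega\in(0,m)$. Then there exists a non-trivial $\psi\in\bigcap_{2\leq p<\infty}W^{1,p}(\R^3,\CC^4)$ such that
\[
\left\{\begin{aligned}
&\D\psi-\omega\psi=g(\bar\psi\psi)\beta\psi,\\
&J_3\psi=j\psi.
\end{aligned}\right.
\]
Moreover, $\psi$ decays exponentially and vanishes on the $z$-axis. If $g$ is smooth, so is $\psi$.
\end{theorem}

Next, we prescribe the charge instead of the frequency.

\begin{theorem}\label{th2}
Assume {\rm(g1)} and {\rm(g2)}. There is $Q_*\in[0,\infty)$, depending only on $m$ and $g$, with the following property. If $j\in\mathbb{Z}+\frac12$, $\abs{j}\geq\frac32$ and $L>Q_*\abs{j}$, then for some $\omega\in(0,m)$ there is a solution $\psi$ as in Theorem \ref{th1} with
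\[
Q(\psi)=L\quad\text{and}\quad 0<E(\psi)<mL.
\]
If $g(s)=\abs{s}^{k-1}s$ with $0<k<\frac23$, one can take $Q_*=0$.
\end{theorem}

\begin{remark}
The density $\abs{\psi}^2$ of these solutions has only one axis of rotational symmetry. Two intersecting axes would make it radial about a point of the $z$-axis, and hence zero. Two disjoint axes are incompatible with decay. So no Euclidean motion takes $\psi$ to the form \eqref{eqansatz}, or to one of our solutions with a different $\abs{j}$. Together with \cite{CV}, Theorem \ref{th1} shows that the Soler model has solitary waves of every half-integer angular momentum at every $\omega\in(0,m)$.
\end{remark}

\begin{remark}
The proof uses the monotonicity of $g$ on all of $\R$, and we do not determine the sign of $\bar\psi\psi$. Thus the even nonlinearity $g(s)=\abs{s}^k$ is not covered.
\end{remark}

The paper proceeds as follows. In Section \ref{sect2}, we solve a truncated and penalized problem and derive identities for its solutions. In Section \ref{sect3}, we prove the local a priori estimate. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sect4} and \ref{sect5}.

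\section{Preliminaries}\label{sect2}

A rotation by $\pi$ about the $x_1$-axis changes $j$ into $-j$, so we assume $j\geq\frac32$. Constants $c,C>0$ may depend on $m$, $g$ and $j$. They do not depend on the truncation level $K$ unless they carry the index $K$.

\subsection{The truncated nonlinearity}
Decreasing $\theta_1$ and increasing $\theta_2$, we may assume $\theta_1\leq\frac43$ and $\theta_2>2$. Set
\[
P=\frac{\theta_1}{\theta_1-1}\geq4,\qquad q=\frac{\theta_2}{\theta_2-1}\in(1,2),\qquad \gamma=\max\Big\{\frac2{\theta_1}-1,\,1-\frac2{\theta_2}\Big\}\in(0,1).
\]
For $K\geq1$, let $g_K=g$ on $[-K,K]$ and $g_K(s)=g(\pm K)(\abs{s}/K)^{\theta_1-1}$ for $\pm s>K$. Let
\[
G_K(s)=\int_0^sg_K,\qquad G_K^*(S)=\sup_{s\in\R}\big(Ss-G_K(s)\big),
\]
and define $G^*$ from $G$ in the same way. Then $G_K^*=G^*$ on $[g(-K),g(K)]$.

On each of the half-lines $\pm s\geq K$ the function $sg_K-\theta_1G_K$ is constant, so $g_K$ satisfies (g1) and (g2) with the same $\theta_1,\theta_2$. Hence, on each side of $0$, $\abs{s}^{-\theta_1}G_K$ is nondecreasing and $\abs{s}^{-\theta_2}G_K$ is nonincreasing in $\abs{s}$. In particular $\abs{g_K(s)}\leq C(1+\abs{s})^{\theta_2-1}$, and $G_K(s)\geq c\abs{s}^{\theta_1}$ for $\abs{s}\geq1$. For $S=g_K(s)$ we have $G_K^*(S)=Ss-G_K(s)$, and we obtain
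\begin{gather}
cSs\leq G_K^*(S)\leq Ss,\qquad \abs{Ss-2G_K(s)}\leq\gamma Ss,\label{eqg1}\\
\abs{S}^q\leq C(1+Ss),\qquad ms-G_K(s)\leq C.\label{eqg2}
\end{gather}
Moreover, for all $s,S\in\R$,
\begin{equation}\label{eqg3}
\abs{g_K(s)}\leq C_K\abs{s}^{\theta_1-1},\qquad G_K^*(S)\geq c_K\abs{S}^P.
\end{equation}

\subsection{Axially symmetric spinors}
Let $X$ be the real Hilbert space of all $U\in H^1(\R^3,\CC^2)$ of the form
\begin{equation}\label{eqform}
U=r^{-1/2}\binom{e^{i(j-1/2)\varphi}\,u_1(r,z)}{e^{i(j+1/2)\varphi}\,u_2(r,z)},\qquad u_1,u_2\text{ real}.
\end{equation}
We identify axisymmetric functions with functions on $\Pi=\{\zeta=z+ir:r>0\}$, and write $\partial=\frac12(\partial_z-i\partial_r)$ and $\db=\frac12(\partial_z+i\partial_r)$. To $U$ we associate $u=u_1-iu_2$. Since $j\geq\frac32$, we have $\abs{U}/r\leq\abs{\nabla U}$. Therefore
\begin{equation}\label{equh1}
u\in H^1(\Pi),\qquad u/r\in L^2(\Pi).
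\end{equation}
The spinor $\sigma\cdot\nabla U$ is again of the form \eqref{eqform}, with components $\partial_zu_1+(\partial_r+\frac jr)u_2$ and $(\partial_r-\frac jr)u_1-\partial_zu_2$. These are the real and imaginary parts of $2\db u-i\frac jr\bar u$.

Let $S\in L^P(\R^3)$ be real and axisymmetric. With $P_*=2P/(P-2)\in(2,4]$, we have
\begin{equation}\label{eqrel}
\norm{SU}_2\leq\norm{S}_P\norm{U}_{P_*}\leq\tfrac12\norm{\nabla U}_2+C(\norm{S}_P)\norm{U}_2,
\end{equation}
and $U\mapsto SU$ is compact from $H^1$ to $L^2$. By the Kato--Rellich theorem, $\D-S\beta$ is self-adjoint on $H^1$. Equivalently, the operators
\[
A_S=\sigma\cdot\nabla+m-S,\qquad A_S^*=-\sigma\cdot\nabla+m-S,
\]
with domain $H^1$, are adjoint to each other. We consider pairs $U,V\in X$ with
\begin{equation}\label{eqUV}
A_SU=\lambda V,\qquad A_S^*V=\lambda U.
\end{equation}
For such a pair, $\psi=\frac12\big(U+V,\,i(U-V)\big)$ satisfies $(\D-S\beta)\psi=\lambda\psi$ and $J_3\psi=j\psi$. In terms of the associated functions $u,v$, system \eqref{eqUV} reads
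\begin{equation}\label{equv}
2\db u=\Big(S-m+i\frac jr\Big)\bar u+\lambda\bar v,\qquad
2\db v=\Big(m-S+i\frac jr\Big)\bar v-\lambda\bar u.
\end{equation}
We write $w=(u,v)$ and $u\bar v=n+in'$ with $n,n'$ real. Then
\[
\abs{\psi}^2=\frac{\abs{U}^2+\abs{V}^2}2=\frac{\abs{w}^2}{2r},\qquad s:=\bar\psi\psi=\Re\langle U,V\rangle=\frac nr.
\]

\begin{lemma}\label{lemhardy}
Let $U,V\in X$ solve \eqref{eqUV} with $\lambda\geq0$. For $0<b<4$,
\begin{equation}\label{eqhardy}
\int_{\R^3}r^{-b}\abs{\psi}^2\,dx\leq C_b\lambda^bQ(\psi),
\end{equation}
with $C_b$ independent of $S$. For every bounded, Lipschitz, axisymmetric $\chi\geq0$,
\begin{equation}\label{eqagmon}
\int_{\R^3}\chi\,(m-\lambda-S)\abs{\psi}^2\,dx\leq\frac12\int_{\R^3}\abs{\nabla\chi}\abs{\psi}^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the equations \eqref{equv} by $u$ and $v$, we find
\[
\Im\,\db(u^2+v^2)=\frac jr\abs{w}^2+2\lambda n',\qquad \Re\,\db(u^2-v^2)=(S-m)\abs{w}^2+2\lambda n.
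\]
By \eqref{equh1}, integration by parts produces no boundary terms. Testing the second identity with $\chi$ gives \eqref{eqagmon}.

Let $I_b=\int_\Pi r^{-b}\abs{w}^2$. For $0\leq b<3$, test the first identity with $\chi=(r+\varepsilon)^{-b}$. Since $\abs{\chi'}\leq b\chi/r$, we get $(j-\frac b2)\int_\Pi\chi\abs{w}^2/r\leq\lambda\int_\Pi\chi\abs{w}^2$. Letting $\varepsilon\to0$ gives
\[
(j-b/2)\,I_{b+1}\leq\lambda I_b.
\]
The case $b=0$ and H\"older's inequality give \eqref{eqhardy} for $b\leq1$. The remaining cases follow by iteration.
\end{proof}

Define
\[
\lambda(S)=\inf\{\norm{A_SU}_2:U\in X,\ \norm{U}_2=1\}.
\]
Since $\norm{A_0U}_2^2=\norm{\nabla U}_2^2+m^2\norm{U}_2^2$, we have $\lambda(0)\geq m$.

\begin{lemma}\label{lemeig}
If $\lambda(S)<m$, then $\lambda(S)>0$, and \eqref{eqUV} with $\lambda=\lambda(S)$ has a solution $U,V\in X$ with $\norm{U}_2=\norm{V}_2=1$.
\end{lemma}

\begin{proof}
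The form $\norm{A_SU}_2^2-m^2\norm{U}_2^2$ is the sum of $\norm{\nabla U}_2^2$ and a weakly continuous form. Its infimum under the constraint $\norm{U}_2\leq1$ is negative, and minimizing sequences are bounded in $X$ by \eqref{eqrel}. So the infimum is attained at some $U$ with $\norm{U}_2=1$. If $\lambda(S)=0$, then \eqref{eqhardy} applied to the pair $(U,0)$ gives $U=0$, a contradiction.

Set $\lambda=\lambda(S)$ and $V=A_SU/\lambda$. Then $\Re(V,A_SZ)_2=\lambda\Re(U,Z)_2$ for all $Z\in X$. The spinors \eqref{eqform} are the fixed points of a compact group of real-linear isometries commuting with $A_S$. This group is generated by the maps $\exp\big(it(-i\partial_\varphi+\frac12\sigma_3-j)\big)$ and $Z\mapsto\overline{Z(x_1,-x_2,x_3)}$. By averaging, the identity extends to all $Z\in H^1$. Hence $V\in H^1$ and $A_S^*V=\lambda U$.
\end{proof}

Let $D(\zeta_0,t)$ denote the disc with center $\zeta_0$ and radius $t$. If $D(\zeta_0,t)\subset\Pi$, let $\mathbb{T}(\zeta_0,t)\subset\R^3$ be the solid torus it generates. For $0<\varepsilon\leq m$ and $\ell>0$, we use the test potential $S_{\varepsilon,\ell}=\varepsilon\mathbf{1}_{\mathbb{T}(2ij\ell,\ell)}$. Take for $u$ a fixed bump function rescaled to $D(2ij\ell,\ell)$. On this disc $j/r\leq1/\ell$, so $\norm{\sigma\cdot\nabla U}_2\leq c_0\ell^{-1}\norm{U}_2$ with an absolute constant $c_0$. Fix $K_0\geq1$ with $g(K_0)\geq m$. For $K\geq K_0$ we obtain
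\begin{equation}\label{eqtest}
\lambda(S_{\varepsilon,\ell})^2\leq(m-\varepsilon)^2+\frac{c_0^2}{\ell^2},\qquad \int_{\R^3}G_K^*(S_{\varepsilon,\ell})\,dx=4\pi^2j\ell^3G^*(\varepsilon).
\end{equation}

\subsection{The penalized functional}
Let $\Phi_K(S)=\int_{\R^3}G_K^*(S)\,dx$, and let $\mathcal{A}_K$ be the convex set of real axisymmetric $S$ with $\Phi_K(S)<\infty$. By \eqref{eqg3}, $\mathcal{A}_K\subset L^P$. For $L>0$ and $\omega\in[0,m)$, define
\[
\E(S)=\Phi_K(S)+L\max\{\lambda(S),\omega\},\qquad S\in\mathcal{A}_K.
\]
We call $\psi$ a \emph{$K$-solution with frequency $\lambda$} if it comes from a pair $U,V\in X$ solving \eqref{eqUV} with $0<\lambda<m$ and $S=g_K(\bar\psi\psi)$.

\begin{lemma}\label{lemalt}
If $\inf\E<Lm$, then $\E$ has a minimizer $S$, and there is a $K$-solution $\psi$ with frequency $\lambda=\lambda(S)$ such that $S=g_K(\bar\psi\psi)$. Moreover,
\begin{enumerate}[label=\rm(\roman*)]
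\item either $\lambda=\omega$ and $0<Q(\psi)\leq L$,
\item or $\lambda>\omega$ and $Q(\psi)=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1} Existence of a minimizer.

Let $\{S_l\}$ be a minimizing sequence. It is bounded in $L^P$, and we may assume $\lambda(S_l)\to\lambda_\infty<m$. The pairs $(U_l,V_l)$ given by Lemma \ref{lemeig} are bounded in $H^1$ by \eqref{eqrel}. Since
\[
m\leq\norm{A_0U_l}_2\leq\lambda(S_l)+\norm{S_l}_P\norm{U_l}_{P_*},
\]
Lions' lemma \cite[Lemma I.1]{Li} gives unit balls on which $\int\abs{U_l}^2$ is bounded away from zero. As $\abs{U_l}$ is axisymmetric and $\norm{U_l}_2=1$, these balls stay at bounded distance from the axis.

After translating in $z$ and passing to a subsequence, $S_l\rightharpoonup S$ in $L^P$, and $(U_l,V_l)\to(U,V)$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$, with $U\neq0$. The limit solves \eqref{eqUV} with $\lambda=\lambda_\infty$. Hence $\norm{A_SU}_2=\lambda_\infty\norm{U}_2$ and $\lambda(S)\leq\lambda_\infty$. By convexity and Fatou's lemma, $\Phi_K$ is weakly lower semicontinuous. So $S$ is a minimizer, and $S\neq0$ because $\lambda(S)<m$.

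{\bf Step 2} The Euler--Lagrange equation.

Let $\lambda=\lambda(S)$, let $U,V$ now be given by Lemma \ref{lemeig}, and put $\hat s=\Re\langle U,V\rangle$. For $S'\in\mathcal{A}_K$ set $d(S')=\int(S'-S)\hat s\,dx$ and $S_t=S+t(S'-S)$, $0<t<1$. Then
\[
\Phi_K(S_t)\leq\Phi_K(S)+t\big(\Phi_K(S')-\Phi_K(S)\big),\qquad \lambda(S_t)\leq\norm{A_{S_t}U}_2=\lambda-t\,d(S')+O(t^2).
\]
If $\lambda<\omega$, the choice $S'=0$ contradicts minimality. So $\lambda\geq\omega$, and letting $t\to0$ gives
\begin{equation}\label{eqvi}
\Phi_K(S')-\Phi_K(S)\geq\begin{cases}L\,d(S')&\text{if }\lambda>\omega,\\ L\min\{d(S'),0\}&\text{if }\lambda=\omega.\end{cases}
\end{equation}
In particular $d(0)<0$. For $0\leq\mu\leq L$ let $S^\mu=g_K(\mu\hat s)$. Since $\hat s\in L^{\theta_1}$, it follows from \eqref{eqg1} and \eqref{eqg3} that $S^\mu\in\mathcal{A}_K$ and that $d(S^\mu)$ is continuous in $\mu$.

If $\lambda>\omega$ or $d(S^L)\leq0$, take $\mu=L$. Otherwise take $\mu\in(0,L)$ with $d(S^\mu)=0$. In all cases \eqref{eqvi} gives $\Phi_K(S^\mu)-\Phi_K(S)\geq\mu\,d(S^\mu)$, that is,
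\[
\int_{\R^3}\big(G_K^*(S)+G_K(\mu\hat s)-\mu S\hat s\big)\,dx\leq0.
\]
The integrand is nonnegative and vanishes only where $S=g_K(\mu\hat s)$. So the pair $\sqrt\mu\,(U,V)$ defines the required $K$-solution, and its charge is $\mu$.
\end{proof}

\subsection{Identities for $K$-solutions}
We set
\[
W=v\,\partial u-u\,\partial v.
\]

\begin{lemma}\label{lemid}
Every $K$-solution $\psi$ belongs to $W^{1,p}(\R^3)$ for $2\leq p<\infty$, decays exponentially and vanishes on the axis. In the sense of distributions on $\Pi$,
\begin{equation}\label{eqcod}
\db W=\partial T+R,
\end{equation}
where
\[
T=r\big(Ss-2G_K(s)\big)+mn-\frac jrn'-\frac\lambda2\abs{w}^2,\qquad R=i\Big(G_K^*(S)+\frac{j}{r^2}n'\Big).
\]
Moreover,
\begin{equation}\label{eqpoh}
\lambda Q(\psi)=2\Phi_K(S)+\int_{\R^3}\big(ms-G_K(s)\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqg3} and $\psi\in L^2\cap L^6$, we have $\abs{\D\psi}\leq C_K(\abs{\psi}+\abs{\psi}^{5/3})\in L^{18/5}$. Thus $\psi\in W^{1,18/5}\subset L^\infty$, and then $\psi\in W^{1,p}$ for all $2\leq p<\infty$. So $\psi$ is uniformly H\"older continuous and $S\to0$ at infinity. Take $\chi=\exp((m-\lambda)\min\{\abs{x},N\})$ in \eqref{eqagmon} and let $N\to\infty$. This gives $\int e^{(m-\lambda)\abs{x}}\abs{\psi}^2<\infty$, and pointwise exponential decay follows from H\"older continuity. Since $\psi/r\in L^2$, $\psi$ vanishes on the axis.

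For any $u,v\in H^1_{\rm loc}$, approximation by smooth functions shows that
\begin{equation}\label{eqw1}
\db W=\partial(v\db u-u\db v)+2(\partial u\,\db v-\db u\,\partial v).
\end{equation}
By \eqref{equv},
\[
v\db u-u\db v=(S-m)n+\frac jrn'+\frac\lambda2\abs{w}^2.
\]
To the last term of \eqref{eqw1} we add $\partial\bar u\cdot\overline{2\db v}-\partial\bar v\cdot\overline{2\db u}$, which is zero. Substituting \eqref{equv} for $2\db u$, $2\db v$ and their conjugates, we get
\[
2(\partial u\,\db v-\db u\,\partial v)=2(m-S)\partial n-\frac{2j}r\partial n'-\lambda\,\partial\abs{w}^2.
\]
Since $n=rs$, we have $S\partial n=\partial(rG_K(s))+G_K^*(S)\partial r$, and $\partial r=-i/2$. Inserting these formulas in \eqref{eqw1} gives \eqref{eqcod}.

By \eqref{equh1} and the boundedness of $S$, the functions $W$, $W/r$, $T$, $T/r$, $R$ and $rR$ are integrable on $\Pi$. Test \eqref{eqcod} with $\zeta$ times real cutoffs and take real parts. Removing the cutoff first at the axis and then at infinity, we obtain $\int_\Pi(T+r\Im R)=0$. After multiplication by $2\pi$, this is \eqref{eqpoh}.
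\end{proof}

\section{A local a priori estimate}\label{sect3}

In this section $D_t=D(0,t)\subset\CC$. We keep the notation $w=(u,v)$, $n=\Re(u\bar v)$ and $W=v\partial u-u\partial v$.

\begin{theorem}\label{thloc}
Let $1<q<2$, $0<\gamma<1$ and $\Lambda\geq1$. Let $a\in L^\infty(D_2,\R)$, and let $w\in W^{1,p}(D_2,\CC^2)$ for all $p<\infty$. Assume that in $D_2$:
\begin{enumerate}[label=\rm(H\arabic*)]
\item $\abs{2\db u-a\bar u}+\abs{2\db v+a\bar v}\leq\Lambda\abs{w}$;
\item $\db W=\partial T+R$, where $\abs{T}\leq\gamma\abs{an}+\Lambda\abs{w}^2$ and $\abs{R}\leq\Lambda(\abs{an}+\abs{w}^2)$;
\item $\abs{a}^q\leq\Lambda(1+\abs{an})$ and $\int_{D_2}(\abs{w}^2+\abs{an})\leq\Lambda$.
\end{enumerate}
Then, with $C$ depending only on $q$, $\gamma$ and $\Lambda$,
\[
\norm{a}_{L^{2q}(D_1)}\leq C,\qquad \norm{w}_{C^{0,1-1/q}(D_{1/2})}\leq C\norm{w}_{L^2(D_1)}.
\]
\end{theorem}

We use the Cauchy transform $\mathcal{C}f=\frac1{\pi\zeta}*f$. It satisfies $\db\mathcal{C}f=f$ and maps $L^{4/3}(\CC)$ into $L^4(\CC)$. The Beurling transform $\partial\mathcal{C}$ is an isometry of $L^2(\CC)$ and is bounded on $L^t(\CC)$ for $1<t<\infty$; see \cite[Chapter 4]{AIM}.

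The first lemma is linear. Its proof starts from the fundamental solution given by the similarity principle of Bers and Vekua \cite[Chapter III]{Ve}. That principle alone yields exponential dependence on $a$. For real $a$ we obtain polynomial dependence by using the primitive of the squared solution, a device familiar from the Weierstrass representation and from Smirnov's work on the Ising model \cite{Sm}.

\begin{lemma}\label{lemlin}
Let $q>1$ and $p>2$. Let $a\in L^\infty(D_2,\R)$, and let $u\in W^{1,p}(D_2)$ have compact support and satisfy $\db u=a\bar u+f$. Then
\[
\norm{u}_4^4\leq C_{p,q}\,(1+\norm{a}_q)^2\,(1+\norm{a}_p^p)\,\norm{f}_2^4.
\]
\end{lemma}

\begin{proof}
Extend $a$ by zero. Fix $\zeta_0\in D_2$ and $\kappa\in\CC$ with $\abs{\kappa}=1$ and $\kappa u(\zeta_0)=\abs{u(\zeta_0)}$.

{\bf Step 1} A fundamental solution.

For $h\in C(\overline{D_2})$ put $\phi_h=\kappa e^h/(\zeta-\zeta_0)$ and $b_h=-a\bar\phi_h/\phi_h$, so that $\abs{b_h}=\abs{a}$. The map $h\mapsto\mathcal{C}b_h-\mathcal{C}b_h(\zeta_0)$ is continuous on $C(\overline{D_2})$, and its range is bounded in $C^{0,1/2}$. By Schauder's theorem it has a fixed point $h$. The same formula extends $h$ to a bounded continuous function on $\CC$, holomorphic outside $\overline{D_2}$, with $\norm{\nabla h}_q\leq C\norm{a}_q$.

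The function $\phi=\phi_h$ has no zeros and solves $\db\phi=-a\bar\phi$ in $\CC\setminus\{\zeta_0\}$. The Cauchy--Pompeiu formula for $\kappa e^hu$ reads
\[
-\pi\abs{u(\zeta_0)}=\int\big(a(\bar u\phi-u\bar\phi)+f\phi\big).
\]
The first term of the integrand is purely imaginary. Hence
\begin{equation}\label{eqrep}
\pi\abs{u(\zeta_0)}\leq\int_{D_2}\abs{f}\abs{\phi}.
\end{equation}

{\bf Step 2} The estimate near $\zeta_0$.

Fix $p_1\in(2,p)$ and let
\[
H(\zeta_0)=1+\sup_{t>0}\Big(t^{-2}\int_{D(\zeta_0,t)}\abs{a}^{p_1}\Big)^{1/p_1}.
\]
For $t=\abs{\zeta-\zeta_0}\leq1$,
\[
\abs{h(\zeta)}\leq\frac1\pi\int\frac{t\,\abs{a(\xi)}}{\abs{\xi-\zeta}\abs{\xi-\zeta_0}}\,d\xi.
\]
On $D(\zeta_0,2t)$ the kernel is at most $\abs{\xi-\zeta}^{-1}+\abs{\xi-\zeta_0}^{-1}$, so this disc contributes at most $CH(\zeta_0)t$ by H\"older's inequality. Outside it the kernel is at most $2t\abs{\xi-\zeta_0}^{-2}$, and each dyadic annulus contributes at most $CH(\zeta_0)t$. Therefore
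\[
\abs{h(\zeta)}\leq CH(\zeta_0)\,t\log(e/t)\leq CH(\zeta_0)\,t^{2/p}.
\]
With $\rho=H(\zeta_0)^{-p/2}\leq1$, it follows that
\begin{equation}\label{eqnear}
\abs{\phi(\zeta)}\leq C\abs{\zeta-\zeta_0}^{-1}\quad\text{for }\abs{\zeta-\zeta_0}\leq\rho.
\end{equation}

{\bf Step 3} The estimate away from $\zeta_0$.

Since $\db(\phi^2)=-2a\abs{\phi}^2$ is real, the form $\Re(\phi^2d\zeta)$ is closed in $\CC\setminus\{\zeta_0\}$. At infinity $\phi^2=\kappa'\zeta^{-2}+O(\abs{\zeta}^{-3})$ with $\kappa'\neq0$, so its period vanishes. Thus it equals $dF$ for a real $C^1$ function $F$ with
\[
\abs{\nabla F}=\abs{\phi}^2>0,\qquad F=-\Re(\kappa'/\zeta)+O(\abs{\zeta}^{-2})\quad\text{as }\zeta\to\infty.
\]
The function $F$ has no critical points, tends to zero at infinity and takes both signs near infinity. So its maximum and minimum over $\{\abs{\zeta-\zeta_0}\geq\rho\}$ have opposite signs and are attained on the circle $\abs{\zeta-\zeta_0}=\rho$. By \eqref{eqnear}, the oscillation of $F$ on this circle is at most $C/\rho$. Hence $\abs{F}\leq C/\rho$ for $\abs{\zeta-\zeta_0}\geq\rho$.

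The unit field $\nu=\nabla F/\abs{\nabla F}=\bar\phi^2/\abs{\phi}^2$ satisfies $\abs{\nabla\nu}\leq C(\abs{\nabla h}+\abs{\zeta-\zeta_0}^{-1})$. Integrating by parts on $\Omega=\{\rho<\abs{\zeta-\zeta_0}<4\}$, we get
\begin{equation}\label{eqfar}
\int_\Omega\abs{\phi}^2=\int_\Omega\nu\cdot\nabla F\leq\frac C\rho\Big(\abs{\partial\Omega}+\int_\Omega\abs{\nabla\nu}\Big)\leq\frac C\rho(1+\norm{a}_q).
\end{equation}

Combining \eqref{eqrep}, \eqref{eqnear} and \eqref{eqfar},
\[
\abs{u(\zeta_0)}\leq C\int_{D_2}\frac{\abs{f(\xi)}}{\abs{\xi-\zeta_0}}\,d\xi+CH(\zeta_0)^{p/4}(1+\norm{a}_q)^{1/2}\norm{f}_2.
\]
The first term has norm at most $C\norm{f}_2$ in $L^4(D_2)$. The maximal theorem in $L^{p/p_1}$ gives $\int_{D_2}H^p\leq C(1+\norm{a}_p^p)$, and the lemma follows.
\end{proof}

The second lemma bounds $W$ from below.

\begin{lemma}\label{lemgauss}
Let $a$ and $w$ be as in Theorem \ref{thloc}. For every real $\eta\in C_c^\infty(D_2)$,
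\[
\int\eta^2(an)^2\leq\int\eta^2\abs{W}^2+C_\Lambda\int\eta^2\abs{an}\abs{w}^2+C_\Lambda\int(\eta^2+\abs{\nabla\eta}^2)\abs{w}^4.
\]
\end{lemma}

\begin{proof}
Let $N=\bar v\partial u+\bar u\partial v$ and $M=v\partial\bar u+u\partial\bar v$, so that $N+M=2\partial n$. By (H1), the terms containing $a$ cancel in $M$, and $\abs{M}\leq\Lambda\abs{w}^2$. Expanding the squares gives
\begin{equation}\label{eqalg}
\abs{W}^2=\abs{N}^2-4n\,\Re\big(\partial u\,\overline{\partial v}\big).
\end{equation}
In the sense of distributions,
\[
\db(\bar v\partial u)-\partial(\bar v\db u)=\partial u\,\overline{\partial v}-\db u\,\overline{\db v}.
\]
Add the same identity with $u$ and $v$ exchanged. The left side becomes $\db N-\partial\overline M$, whose real part is $2\Re\,\db(\partial n-M)$. Hence
\[
\Re\big(\partial u\,\overline{\partial v}\big)=\Re\big(\db u\,\overline{\db v}\big)+\Re\,\db(\partial n-M).
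\]
We test this with $4\eta^2n$ and use \eqref{eqalg}, dropping $\abs{N}^2$:
\[
\int\eta^2\abs{W}^2\geq-4\int\eta^2n\,\Re\big(\db u\,\overline{\db v}\big)+4\Re\int(\eta^2\db n+2\eta n\db\eta)(\partial n-M).
\]
By (H1),
\[
-4n\,\Re\big(\db u\,\overline{\db v}\big)\geq(an)^2-C_\Lambda\big(\abs{an}\abs{w}^2+\abs{w}^4\big).
\]
Since $\db n\,\partial n=\abs{\partial n}^2$, Young's inequality bounds the real part of the last integrand from below by $-C(\eta^2\abs{M}^2+n^2\abs{\nabla\eta}^2)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thloc}]
For $1\leq\tau\leq2$, the quantity
\[
Y(\tau)=1+\norm{an}_{L^2(D_\tau)}+\norm{W}_{L^2(D_\tau)}
\]
is finite. Fix $1\leq\tau<\tau'\leq2$, and set $\tau''=(\tau+\tau')/2$ and $Y=Y(\tau')$. We write $\Gamma$ for any quantity of the form $C(\tau'-\tau)^{-l}$, with $C$ and $l$ depending only on $q,\gamma,\Lambda$.

{\bf Step 1} There is $\vartheta=\vartheta(q)<1$ such that
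\begin{equation}\label{eqlow}
\norm{w}_{L^4(D_{\tau''})}^2+\norm{an}_{L^{4/3}(D_{\tau''})}+\norm{W}_{L^{4/3}(D_{\tau''})}\leq\Gamma Y^\vartheta.
\end{equation}

Fix $p\in(2,2q)$. By (H3),
\[
\norm{a}_{L^q(D_2)}\leq C,\qquad \norm{a}_{L^p(D_{\tau'})}\leq C\norm{a}_{L^{2q}(D_{\tau'})}\leq CY^{1/q}.
\]
Let $\eta_1\in C_c^\infty(D_{\tau'})$ be a real cutoff equal to $1$ on $D_{\tau''}$. By (H1), Lemma \ref{lemlin} applies to $\eta_1u$ and $\eta_1v$, with coefficients $\pm\frac12a\mathbf{1}_{D_{\tau'}}$ and with $\norm{f}_2\leq\Gamma$. So the first term in \eqref{eqlow} is at most $\Gamma Y^{p/(2q)}$. The second is at most $CY^{1/2}$, by interpolation between $L^1$ and $L^2$.

For the third, let $\frac1{t_1}=\frac12+\frac1p<1$ and $\frac1{t_0}=1+\frac1p$. Then
\[
\norm{\nabla(\eta_1w)}_{t_1}\leq C\norm{\db(\eta_1w)}_{t_1}\leq\big(C\norm{a}_{L^p(D_{\tau'})}+\Gamma\big)\norm{w}_{L^2(D_2)}\leq\Gamma Y^{1/q}.
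\]
Since $\abs{W}\leq\abs{w}\abs{\nabla w}$, we get $\norm{W}_{L^{t_0}(D_{\tau''})}\leq\Gamma Y^{1/q}$. Interpolation between $L^{t_0}$ and $L^2$ follows from H\"older's inequality and remains valid for $t_0<1$. It gives $\norm{W}_{L^{4/3}(D_{\tau''})}\leq\Gamma Y^{1-\mu+\mu/q}$ for some $\mu\in(0,1)$. This proves \eqref{eqlow}.

{\bf Step 2} Comparison of the two bounds for $W$.

Let $\eta\in C_c^\infty(D_{\tau''})$ be a real cutoff equal to $1$ on $D_\tau$. By (H2),
\[
\db(\eta W)=\partial(\eta T)+Z,\qquad Z=W\db\eta-T\partial\eta+\eta R,
\]
and $\norm{Z}_{4/3}\leq\Gamma Y^\vartheta$ by \eqref{eqlow}. The function $\eta W-\partial\mathcal{C}(\eta T)-\mathcal{C}Z$ is entire and belongs to $L^2+L^4$, so it vanishes. Taking norms in $L^2(D_2)$ and using that $\partial\mathcal{C}$ is an isometry,
\[
\norm{\eta W}_2\leq\norm{\eta T}_2+C\norm{Z}_{4/3}\leq\gamma\norm{\eta an}_2+\Gamma Y^\vartheta.
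\]
On the other hand, Lemma \ref{lemgauss} and \eqref{eqlow} give
\[
\norm{\eta an}_2\leq\norm{\eta W}_2+\Gamma Y^{(1+\vartheta)/2}.
\]
Since $\gamma<1$, we conclude that
\[
Y(\tau)\leq C(\tau'-\tau)^{-l}\,Y(\tau')^{\vartheta'},\qquad\vartheta'=\tfrac{1+\vartheta}2<1.
\]

{\bf Step 3} Conclusion.

Iterating along $\tau_i=2-2^{-i}$ gives, for every $I\geq1$,
\[
\log Y(1)\leq\sum_{i=0}^{I-1}(\vartheta')^i\log\big(C2^{l(i+1)}\big)+(\vartheta')^I\log Y(2).
\]
Letting $I\to\infty$, we get $Y(1)\leq C$. Hence $\norm{a}_{L^{2q}(D_1)}\leq C$ by (H3).

Finally, $\abs{\db w}\leq(\abs{a}+\Lambda)\abs{w}$ and $2q>2$. Each application of the interior $L^t$ estimate for $\db$ and of the Sobolev embedding lowers the reciprocal of the integrability exponent of $w$ by $\frac12-\frac1{2q}$. Starting from $L^2(D_1)$, finitely many steps bound $w$ in $L^\infty(D_{3/4})$, and then in $W^{1,2q}(D_{1/2})\subset C^{0,1-1/q}(D_{1/2})$.
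\end{proof}

We now apply Theorem \ref{thloc} to $K$-solutions. For $\zeta_0=z_0+ir_0\in\Pi$ and an axisymmetric $f\geq0$, set
\begin{equation}\label{eqavg}
\rho=\tfrac14\min\{r_0,1\},\qquad [f]_{\zeta_0}=\rho^{-2}\int_{D(\zeta_0,2\rho)}f\,dr\,dz\leq\frac1{\pi r_0\rho^2}\int_{\mathbb{T}(\zeta_0,2\rho)}f\,dx.
\end{equation}

\begin{corollary}\label{corloc}
Let $\psi$ be a $K$-solution with $[\abs{\psi}^2]_{\zeta_0}+\rho^q[G_K^*(S)]_{\zeta_0}\leq\Lambda$. Then
\[
\abs{s(\zeta_0)}\leq C_\Lambda,\qquad \abs{s(\zeta)-s(\zeta_0)}\leq C_\Lambda\big(\abs{\zeta-\zeta_0}/\rho\big)^{1-1/q}\quad\text{for }\abs{\zeta-\zeta_0}<\rho/2,
\]
where $C_\Lambda$ depends only on $\Lambda$, $m$, $g$ and $j$.
\end{corollary}

\begin{proof}
For $\xi\in D_2$ and $\zeta=\zeta_0+\rho\xi$, let $\tilde w(\xi)=(\rho^{q-1}/r_0)^{1/2}w(\zeta)$ and $a(\xi)=\rho S(\zeta)$. Here $\frac12\leq r/r_0\leq\frac32$ and $\rho/r\leq\frac12$. We have
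\[
\abs{\tilde w}^2=2\rho^{q-1}\frac r{r_0}\abs{\psi}^2,\qquad a\tilde n=\rho^q\frac r{r_0}Ss,\qquad \tilde W=\frac{\rho^q}{r_0}W.
\]
Condition (H1) follows from \eqref{equv}. Condition (H2), with $\tilde T=\rho^qT/r_0$ and $\tilde R=\rho^{q+1}R/r_0$, follows from \eqref{eqcod} and \eqref{eqg1}. Condition (H3) follows from \eqref{eqg1}, \eqref{eqg2} and the hypothesis.

The H\"older estimate of Theorem \ref{thloc} is homogeneous in $\tilde w$. So $r_0^{-1/2}w(\zeta_0+\rho\,\cdot)$ is bounded in $C^{0,1-1/q}(D_{1/2})$ by $C_\Lambda[\abs{\psi}^2]_{\zeta_0}^{1/2}$. Since $s=n/r$, the corollary follows.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sect4}

We first show that the truncation is inactive when $K$ is large.

\begin{lemma}\label{lembdd}
The $K$-solution of Lemma \ref{lemalt} satisfies $\norm{\bar\psi\psi}_\infty\leq K_1$, where $K_1$ depends only on $m$, $g$, $j$ and $L$.
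\end{lemma}

\begin{proof}
In this proof, constants may depend on $L$. It suffices to verify the hypothesis of Corollary \ref{corloc} uniformly in $\zeta_0$. Let $b=5-q\in(3,4)$, and let $U$ be the normalized eigenfunction from Step 2 of Lemma \ref{lemalt}. By \eqref{eqhardy} and $Q(\psi)\leq L$,
\begin{equation}\label{eqsmall}
\int_{\mathbb{T}(\zeta_0,3\rho)}\big(\abs{U}^2+\abs{\psi}^2\big)\,dx\leq C(\lambda r_0)^b.
\end{equation}
Choose $r_1\in(0,1]$ with $C(mr_1)^b\leq\frac12$. For $r_0\geq r_1$, the hypothesis follows from \eqref{eqavg}, $Q(\psi)\leq L$ and $\Phi_K(S)\leq Lm$.

Let $r_0<r_1$, so that $\rho=r_0/4$. Let $S'$ equal $0$ on $\mathbb{T}(\zeta_0,2\rho)$ and $S$ elsewhere. Let $\eta$ be an axisymmetric cutoff that vanishes on $\mathbb{T}(\zeta_0,2\rho)$, equals $1$ outside $\mathbb{T}(\zeta_0,3\rho)$ and satisfies $\abs{\nabla\eta}\leq1/\rho$. Then $A_{S'}(\eta U)=A_S(\eta U)$, and
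\[
\norm{A_{S'}(\eta U)}_2^2=\Re\big(A_SU,A_S(\eta^2U)\big)_2+\int\abs{\nabla\eta}^2\abs{U}^2\,dx\leq\lambda^2\norm{\eta U}_2^2+C\lambda^br_0^{b-2}.
\]
Since $\norm{\eta U}_2^2\geq\frac12$, we get $\lambda(S')\leq\lambda+C\lambda^{b-1}r_0^{b-2}\leq\lambda+Cr_0^{b-2}$. The inequality $\E(S)\leq\E(S')$ now gives
\[
\int_{\mathbb{T}(\zeta_0,2\rho)}G_K^*(S)\,dx\leq Cr_0^{b-2}.
\]
Together with \eqref{eqavg} and \eqref{eqsmall}, this yields
\[
[\abs{\psi}^2]_{\zeta_0}+\rho^q[G_K^*(S)]_{\zeta_0}\leq Cr_0^{b-3}+Cr_0^{q+b-5}\leq C.\qedhere
\]
\end{proof}

The next bound will exclude the second case of Lemma \ref{lemalt}.

\begin{lemma}\label{lemcharge}
Let $0<\omega<\omega_1<m$ and $C_0>0$. There is $Q_0$, independent of $K$, such that every $K$-solution with frequency $\lambda\in[\omega,\omega_1]$ and $\Phi_K(S)\leq C_0$ satisfies $Q(\psi)\leq Q_0$.
\end{lemma}

\begin{proof}
Write $Q=Q(\psi)$ and $\varepsilon_0=(m-\omega_1)/2$. Constants may depend on $\varepsilon_0$. Let $\delta\in(0,1)$ and $\ell,\Lambda>1$ be parameters, and set
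\[
\mathcal{B}=\{x\in\R^3:r\geq\delta,\ S(x)\geq\varepsilon_0\}.
\]
Choose $s_0\in(0,1)$ with $g(s_0)<\varepsilon_0$. Then $s>s_0$ on $\mathcal{B}$.

We claim that there is $\varepsilon=\varepsilon(\delta,\Lambda)\in(0,1)$ such that every $x_0\in\mathcal{B}$ satisfies
\begin{equation}\label{eqdich}
\int_{B(x_0,1)}\abs{\psi}^2\,dx\geq\Lambda\quad\text{or}\quad\int_{B(x_0,1)}G_K^*(S)\,dx\geq\varepsilon.
\end{equation}
Let $\zeta_0\in\Pi$ correspond to $x_0$. For axisymmetric $f\geq0$ we have $[f]_{\zeta_0}\leq C_\delta\int_{B(x_0,1)}f\,dx$. Suppose that the first integral in \eqref{eqdich} is less than $\Lambda$ and the second is less than $1$. By Corollary \ref{corloc}, $s\geq s_0/2$ on a disc around $\zeta_0$ whose radius is bounded below in terms of $\delta$ and $\Lambda$. On this disc $G_K^*(S)\geq cs_0g(s_0/2)>0$ by \eqref{eqg1}, and the claim follows.

By \eqref{eqdich}, a maximal subset of $\mathcal{B}$ with mutual distances at least $2$ has at most $Q/\Lambda+C_0/\varepsilon$ points. So the $\ell$-neighborhood $\mathcal{B}_\ell$ of $\mathcal{B}$ satisfies
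\[
\abs{\mathcal{B}_\ell}\leq C\ell^3\big(Q/\Lambda+C_0/\varepsilon\big).
\]
Apply \eqref{eqagmon} with $\chi=\min\{1,\operatorname{dist}(x,\mathcal{B})/\ell,(r/\delta-1)_+\}$. Where $\chi>0$ we have $m-\lambda-S\geq\varepsilon_0$. Also, $\int_{r<2\delta}\abs{\psi}^2\leq C\delta^2Q$ by \eqref{eqhardy}. Hence
\[
\int_{\R^3\setminus\mathcal{B}_\ell}\abs{\psi}^2\,dx\leq\int_{\R^3}\chi\abs{\psi}^2\,dx+C\delta^2Q\leq C(\ell^{-1}+\delta)Q.
\]
In \eqref{eqpoh}, we bound $ms-G_K(s)$ by $C$ on $\mathcal{B}_\ell$, using \eqref{eqg2}, and by $m\abs{\psi}^2$ elsewhere. This gives
\[
\omega Q\leq2C_0+C\big(\ell^{-1}+\delta+\ell^3/\Lambda\big)Q+C\ell^3C_0/\varepsilon,
\]
with $C$ independent of $\delta$, $\ell$ and $\Lambda$. Choose first $\ell$ and $\delta$, and then $\Lambda$, so that the coefficient of $Q$ on the right is at most $\omega/2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
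Let $S_0=S_{m,c_0/\omega}$. By \eqref{eqtest}, $\lambda(S_0)\leq\omega$, and $C_0=\Phi_K(S_0)$ does not depend on $K\geq K_0$. Let $Q_0$ be given by Lemma \ref{lemcharge} with $\omega_1=(m+\omega)/2$. Fix
\[
L>\max\Big\{Q_0,\frac{2C_0}{m-\omega}\Big\},
\]
and then $K>\max\{K_0,K_1\}$, with $K_1$ from Lemma \ref{lembdd}.

Since $\E(S_0)=C_0+L\omega<Lm$, Lemma \ref{lemalt} provides a minimizer $S$ and a non-trivial $K$-solution $\psi$ with frequency $\lambda\geq\omega$. From $\E(S)\leq\E(S_0)$ we get
\[
\Phi_K(S)+L(\lambda-\omega)\leq C_0.
\]
Thus $\Phi_K(S)\leq C_0$ and $\lambda\leq\omega_1$. By Lemma \ref{lemcharge}, $Q(\psi)\leq Q_0<L$. So the second case of Lemma \ref{lemalt} is excluded, and $\lambda=\omega$.

By Lemma \ref{lembdd}, $\abs{\bar\psi\psi}<K$. Hence $g_K(\bar\psi\psi)=g(\bar\psi\psi)$, and $\psi$ solves \eqref{eq1} with $J_3\psi=j\psi$. Integrability, decay and vanishing on the axis are contained in Lemma \ref{lemid}. For smooth $g$, elliptic regularity gives $\psi\in C^\infty$.
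\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sect5}

For $0<\varepsilon\leq m$, let $\ell_\varepsilon=c_0\sqrt{2/(m\varepsilon)}$. By \eqref{eqtest}, $\lambda(S_{\varepsilon,\ell_\varepsilon})^2\leq m^2-m\varepsilon/2$, so $\lambda(S_{\varepsilon,\ell_\varepsilon})\leq m-\varepsilon/4$. Define
\[
Q_*=\inf_{0<\varepsilon\leq m}\frac{16\pi^2\ell_\varepsilon^3\,G^*(\varepsilon)}{\varepsilon}
=16\pi^2c_0^3\Big(\frac2m\Big)^{3/2}\inf_{0<\varepsilon\leq m}\frac{G^*(\varepsilon)}{\varepsilon^{5/2}}.
\]
This number is finite and independent of $j$. For $g(s)=\abs{s}^{k-1}s$ we have $G^*(\varepsilon)=\frac k{k+1}\varepsilon^{1+1/k}$, so $Q_*=0$ when $k<\frac23$.

Let $L>Q_*j$ and $K>\max\{K_0,K_1\}$, and consider $\E$ with its parameter $\omega$ set to $0$. For a suitable $\varepsilon$,
\[
\E(S_{\varepsilon,\ell_\varepsilon})\leq4\pi^2j\ell_\varepsilon^3G^*(\varepsilon)+L(m-\varepsilon/4)<Lm.
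\]
Lemma \ref{lemalt} gives a minimizer $S$ and a $K$-solution $\psi$ with frequency $\lambda\in(0,m)$. Since $\lambda>0$, the second case of that lemma holds, and $Q(\psi)=L$. By Lemma \ref{lembdd}, $\psi$ solves \eqref{eq1} with frequency $\lambda$. Its regularity and decay follow as in Section \ref{sect4}. Finally,
\[
E(\psi)=\lambda L+\int_{\R^3}\big(Ss-G_K(s)\big)\,dx=\E(S)\in(0,mL).
\]
This completes the proof of Theorem \ref{th2}. \qed

\end{document}
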